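\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}

\begin{document}

\title[A Kobayashi and Bergman complete Hartogs domain]{A Kobayashi and Bergman complete Hartogs domain with the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shcherbina and Zhang that a smooth strictly pseudoconvex domain in $\C^2$ can be both Kobayashi and Bergman complete while all its bounded holomorphic functions are constant. Our example is a sheared Hartogs domain over $\C\setminus\{0,1\}$, and the proof reduces to one complex variable.
\end{abstract}
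\maketitle

The usual way to show that a domain has a Bergman metric, or that this metric is complete, starts from a good bounded plurisubharmonic function. Bounded hyperconvex domains are Bergman complete, by B\l ocki--Pflug \cite{BP} and Herbort \cite{Her}. On a Stein manifold, a bounded continuous strictly plurisubharmonic function is enough for the Bergman metric to exist, by Chen--Zhang \cite{CZ}. For further results in the unbounded case see \cite{Chen, GHH}, and for unbounded Hartogs domains see \cite{PZ}.

The situation for the Kobayashi metric is similar: by Sibony \cite{Sib81}, a function of the same kind forces hyperbolicity. Gaussier and Shcherbina \cite{GSh} constructed a hyperbolic rigid domain in $\C^3$ which has no such function. Building on their work, Shcherbina and Zhang \cite{ShZ} obtained the following result, of which we give here a new proof.

\begin{main}
There is an unbounded domain $\A\subset\C^2$ with smooth strictly pseudoconvex boundary such that:
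\begin{enumerate}
\item The Bergman metric of $\A$ exists and is complete.
\item The Kobayashi pseudodistance of $\A$ is a complete distance.
\item Every bounded holomorphic function on $\A$ is constant, and no bounded continuous function on $\A$ is strictly plurisubharmonic.
\item $\A$ fails to be Carath\'eodory hyperbolic.
\item $\mathfrak c(\A)\neq\emptyset$, whereas $\mathfrak c'(\A)=\emptyset$.
\end{enumerate}
\end{main}

\noindent
(The cores $\mathfrak c$ and $\mathfrak c'$ are defined in Section \ref{sec:domain}.)

\medskip
The domain in \cite{ShZ} is a neighborhood of a Wermer type set \cite{HST12}. The proof there needs a Liouville theorem for this set, the bound from \cite{GSh} on the size of holomorphic discs near it, the Donnelly--Fefferman estimate, and the criteria of Gallagher--Harz--Herbort \cite{GHH}, Chen \cite{Chen} and Nikolov--Pflug \cite{NP}. We use none of these. Our domain is a union of round vertical discs centered on the algebraic curve $\{z(z-1)w=1\}$, which is a copy of $\C\setminus\{0,1\}$ and turns out to be the core. This curve is complete hyperbolic, yet has no nonconstant bounded subharmonic functions. The discs are made large over a discrete set which becomes very dense near infinity, and this rules out nonconstant bounded holomorphic functions. One elementary lemma gives the completeness of both metrics. Besides basic properties of these metrics (see \cite{JP}), the only tools are the Poincar\'e metric of $\C\setminus\{0,1\}$ and H\"ormander's estimate in one variable for a smooth weight.

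Several ingredients come from earlier work. The idea of restricting the bounded holomorphic functions on a Hartogs domain by a weight with logarithmic wells on a thick discrete set is due to Sibony \cite{Sib75}. The construction closest to ours is that of Bhat, Ganguly and Nandi \cite{BGN}. In studying $p$-Bergman spaces, they shear a Hartogs domain over an infinitely punctured plane, following Forstneri\v c--Wold \cite{FW}, and obtain a strictly pseudoconvex domain with only constant bounded holomorphic functions. We use the same kind of shear, with a different base and weight. Sections \ref{sec:existence} and \ref{sec:kobayashi} adapt the classical localization arguments for the Bergman metric \cite{DFH} and the Kobayashi metric \cite{Roy}.

\section{Construction of a special subharmonic function}\label{sec:weight}

We write $\Delta_r(a)$ for the open disc of center $a$ and radius $r$, and put
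\[
\Delta:=\Delta_1(0),\qquad S:=\C\setminus\{0,1\},\qquad \delta(z):=\min\{1,|z|,|z-1|\}.
\]
Note that $\delta$ is $1$-Lipschitz. For each integer $n\geq2$ choose a finite $e^{-(n+1)^3}$-dense subset of the annulus $\{n\leq|z|\leq n+1\}$, and enumerate the union of these sets as $a_1,a_2,\dots$. Then $|a_j|\geq2$, $a_j\to\infty$, and
\begin{equation}\label{net}
\min_j|z-a_j|\leq e^{-|z|^3}\qquad\text{for } |z|\geq2.
\end{equation}
Define $u:=u_0+v$ on $S$ by
\[
u_0(z):=3|z|^2+\frac1{|z|^4}+\frac1{|z-1|^4},\qquad
v(z):=\sum_{j=1}^\infty2^{-j}\log\Big(\Big|1-\frac z{a_j}\Big|^2+\varepsilon_j\Big),
\]
where $\varepsilon_j\in(0,1)$ is given by $2^{-j}\log\varepsilon_j=-u_0(a_j)-3|a_j|$.

\begin{lemma}\label{weight}
The function $v$ is smooth and subharmonic on $\C$, and
\begin{enumerate}
\item[(i)] $u_{z\bar z}\geq2+\delta^{-6}$ on $S$,
\item[(ii)] $u(z)\leq4|z|^2$ when $|z|$ is large,
\item[(iii)] $u(a_j)\leq-|a_j|$ for every $j$.
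\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $v$ is smooth and subharmonic. On a given compact set we have $|z/a_j|\leq1/2$ for all but finitely many $j$. The function $\log(|1-\xi|^2+\varepsilon)$ and each of its derivatives are bounded on $\{|\xi|\leq1/2\}$, uniformly in $\varepsilon\in(0,1)$. So the series converges locally uniformly with all derivatives. This proves the first assertion, and also (i), because
\[
(u_0)_{z\bar z}=3+4|z|^{-6}+4|z-1|^{-6}\geq2+\delta^{-6}.
\]
For $|z|\geq2$ every logarithm in the series is at most $2\log(2+|z|)\leq2|z|$. Hence $v(z)\leq2|z|$ there, and $v(a_j)\leq2|a_j|+2^{-j}\log\varepsilon_j$. This gives (ii) and (iii).
\end{proof}

\section{Construction of the domain $\A$ and computation of its cores}\label{sec:domain}

Put $\rho(z,t):=|t|^2e^{u(z)}$ and
\[
D:=\{(z,t)\in S\times\C:\rho(z,t)<1\},\qquad
\Psi(z,t):=\Big(z,\;t+\frac1{z(z-1)}\Big).
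\]
The map $\Psi$ is a holomorphic automorphism of $S\times\C$. We define
\[
\A:=\Psi(D)=\Big\{(z,w)\in S\times\C:\Big|w-\frac1{z(z-1)}\Big|<e^{-u(z)/2}\Big\}.
\]
This set is open, connected and unbounded. As $z$ tends to $0$ or $1$, the disc over $z$ has radius tending to $0$ and center tending to $\infty$. So the closure of $\A$ in $\C^2$ lies in $S\times\C$, and $\partial\A=\Psi(\{\rho=1\})$. The Levi form of $\rho$ on a vector $X=(X_1,X_2)$ equals
\begin{equation}\label{levi}
e^{u}\big(|X_2+tu_zX_1|^2+|t|^2u_{z\bar z}|X_1|^2\big).
\end{equation}
Where $t\neq0$, this form is positive definite and $\partial\rho/\partial t\neq0$. Therefore $\partial\A$ is smooth and strictly pseudoconvex.

Properties (1)--(5) are biholomorphically invariant, so from now on we work on $D$. We begin with the cores, which were introduced in \cite{HST17} and \cite{GHH}. A function $\varphi$ is called strictly plurisubharmonic at $p$ if $\varphi(\zeta)-c\|\zeta\|^2$ is plurisubharmonic near $p$ for some $c>0$.

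\begin{definition}
The core $\mathfrak c(\Omega)$ of a domain $\Omega\subset\C^n$ is the set of points of $\Omega$ at which no smooth plurisubharmonic function on $\Omega$, bounded from above, is strictly plurisubharmonic. The core $\mathfrak c'(\Omega)$ is defined in the same way, with smoothness replaced by the requirement that $\varphi\not\equiv-\infty$ and that the Lelong number $\liminf_{\zeta\to p}\varphi(\zeta)/\log\|\zeta-p\|$ vanish at every $p\in\Omega$.
\end{definition}

\begin{lemma}\label{cores}
We have $\mathfrak c(D)=S\times\{0\}$ and $\mathfrak c'(D)=\emptyset$. Moreover, $D$ has no bounded continuous strictly plurisubharmonic function.
\end{lemma}

\begin{proof}
Let $\varphi:D\to\mathbb R$ be plurisubharmonic and bounded from above. Then $\varphi(\cdot,0)$ extends subharmonically across $0$ and $1$, and is constant by Liouville's theorem. So $\varphi$ is not strictly plurisubharmonic at any point of $S\times\{0\}$. This proves the last assertion and the inclusion $S\times\{0\}\subset\mathfrak c(D)$. By \eqref{levi}, the function $\rho$ gives the opposite inclusion.

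For $\mathfrak c'$ we remove Lelong numbers by the convex increasing function $x\mapsto-\log(-x)$, as in \cite{GHH, ShZ}. On $D$ the plurisubharmonic function $\psi:=\log|t|^2+v(z)$ satisfies $\psi<-u_0\leq-(1+|z|^2)$. Hence
\[
\Phi:=-\log(-\psi)+\big[\log(1+|z|^2)+\rho\big]<1\quad\text{on } D.
\]
The first term is plurisubharmonic. The bracket is smooth, and by \eqref{levi} its Levi form is positive definite everywhere. So $\Phi$ is strictly plurisubharmonic at every point of $D$. Its Lelong numbers vanish, since $\Phi$ is smooth for $t\neq0$ and $\Phi(a,t)/\log|t|\to0$ as $t\to0$ for each $a\in S$. Thus $\mathfrak c'(D)=\emptyset$.
\end{proof}

This proves (5) and the second half of (3).

\section{Existence and a lower bound for the Bergman metric}\label{sec:existence}

Let $A^2(\Omega)$ be the space of square integrable holomorphic functions on $\Omega$, with norm $\|\cdot\|_\Omega$, and let $K(p):=\max\{|f(p)|^2: f\in A^2(D),\ \|f\|_D\leq1\}$. If $K>0$, the Levi form of $\log K$ is the square of
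\begin{equation}\label{extremal}
\beta(p;X):=K(p)^{-1/2}\sup\big\{|dF_p(X)|:F\in A^2(D),\ F(p)=0,\ \|F\|_D\leq1\big\}.
\end{equation}
The Bergman metric exists if $K>0$ and $\beta(p;X)>0$ for all $X\neq0$. We need the following one-dimensional case of \cite[Lemma 4.4.1]{Hor}.

\begin{theorem}\label{hormander}
Let $\phi$ be a smooth real function on $S$ with $\phi_{z\bar z}>0$, and let $\alpha$ be a smooth function with compact support in $S$. Then there is a smooth function $s$ on $S$ such that $s_{\bar z}=\alpha$ and
\[
\int_S|s|^2e^{-\phi}\leq2\int_S\frac{|\alpha|^2}{\phi_{z\bar z}}\,e^{-\phi}.
\]
\end{theorem}

For $a\in S$ and $0<r\leq\delta(a)$ we put
\[
D_r(a):=D\cap(\Delta_r(a)\times\C),\qquad M_r(a):=2^8\big(\delta(a)/r\big)^3.
\]

\begin{lemma}\label{extension}
For every $f\in A^2(D_r(a))$ there is $F\in A^2(D)$ such that $F=f$ and $dF=df$ at all points of $D\cap\{z=a\}$, and $\|F\|_D\leq M_r(a)\|f\|_{D_r(a)}$.
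\end{lemma}

\begin{proof}
Expand $f=\sum_{k\geq0}h_k(z)t^k$, with $h_k$ holomorphic on $\Delta_r(a)$. Integration over the fibers gives
\begin{equation}\label{parseval}
\|f\|^2_{D_r(a)}=\sum_{k\geq0}\frac{\pi}{k+1}\int_{\Delta_r(a)}|h_k|^2e^{-(k+1)u},
\end{equation}
and the same formula holds on $D$, with integrals over $S$. Choose a smooth function $\chi:\C\to[0,1]$ with compact support in $\Delta_r(a)$ such that $\chi=1$ on $\Delta_{r/2}(a)$ and $|\chi_{\bar z}|\leq2/r$. Fix $k$ and put
\[
\phi:=(k+1)u-2\log(1+|z-a|^2),\qquad\alpha:=\frac{h_k\,\chi_{\bar z}}{(z-a)^2}.
\]
By Lemma \ref{weight}(i), $\phi_{z\bar z}\geq u_{z\bar z}-2\geq\delta^{-6}$ on $S$. On $\Delta_r(a)$ we have
\[
|\alpha|\leq8r^{-3}|h_k|,\qquad\delta\leq2\delta(a),\qquad e^{-\phi}\leq4e^{-(k+1)u}.
\]
So Theorem \ref{hormander} yields a solution of $s_{\bar z}=\alpha$ with
\[
\int_S|(z-a)^2s|^2e^{-(k+1)u}\leq\int_S|s|^2e^{-\phi}
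\leq2^{15}\Big(\frac{\delta(a)}r\Big)^6\int_{\Delta_r(a)}|h_k|^2e^{-(k+1)u}.
\]
The function $H_k:=\chi h_k-(z-a)^2s$ is holomorphic on $S$ and has the same value and derivative at $a$ as $h_k$. By the triangle inequality,
\[
\int_S|H_k|^2e^{-(k+1)u}\leq M_r(a)^2\int_{\Delta_r(a)}|h_k|^2e^{-(k+1)u}.
\]
By \eqref{parseval}, the orthogonal series $F:=\sum_kH_k(z)t^k$ converges in $A^2(D)$, hence locally uniformly, and its sum has the required properties.
\end{proof}

Taking $f\equiv1$ on the bounded set $D_{\delta(a)/2}(a)$, we see that $K>0$ on $D$. The next lemma is a local form of the classical comparison of the Bergman and Carath\'eodory metrics, which goes back to Lu Qi-Keng (see \cite{Hahn, JP}).

\begin{lemma}\label{lower}
If $p\in D\cap\{z=a\}$ and $g:D_r(a)\to\Delta$ is holomorphic, then
\[
\beta(p;X)\geq\frac1{M_r(a)}\cdot\frac{|dg_p(X)|}{1-|g(p)|^2}.
\]
\end{lemma}

\begin{proof}
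After composing $g$ with an automorphism of $\Delta$, we may assume that $g(p)=0$. Take $f\in A^2(D)$ with $\|f\|_D=1$ and $|f(p)|^2=K(p)$. Lemma \ref{extension}, applied to $gf$, gives $F\in A^2(D)$ with $F(p)=0$, $dF_p=f(p)\,dg_p$ and $\|F\|_D\leq M_r(a)$. Now use \eqref{extremal}.
\end{proof}

On $D_{\delta(a)/2}(a)$ we can take for $g$ a small multiple of $z$ or of $t$. Hence $\beta(p;X)>0$ for $X\neq0$, and the Bergman metric exists.

\section{Bergman completeness}\label{sec:bergman}

The following criterion will serve for both metrics. By a pseudometric we mean an upper semicontinuous function $\mu:D\times\C^2\to[0,\infty)$ with $\mu(p;\lambda X)=|\lambda|\mu(p;X)$. Its pseudodistance is the infimum of the $\mu$-lengths of piecewise $\mathcal C^1$ curves joining two points.

\begin{lemma}\label{criterion}
Let $\mu$ be a pseudometric on $D$ with the following properties:
\begin{enumerate}
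\item[(A)] $\mu\geq\sigma(z)|dz|$ for some complete continuous metric $\sigma(z)|dz|$ on $S$.
\item[(B)] If $a\in S$ and $0<2r\leq\delta(a)$, then there is $c>0$ such that, for every holomorphic $g:D_{2r}(a)\to\Delta$, one has $\mu\geq c\,|dg|/(1-|g|^2)$ on $D_r(a)$.
\end{enumerate}
Then the pseudodistance of $\mu$ is a complete distance which induces the Euclidean topology.
\end{lemma}

\begin{proof}
Given $a\in S$, put
\[
\ell(z):=\tfrac12u(a)+u_z(a)(z-a)+\tfrac12u_{zz}(a)(z-a)^2,\qquad g(z,t):=te^{\ell(z)}.
\]
By Taylor's formula, $u-2\operatorname{Re}\ell=(u_{z\bar z}(a)+o(1))|z-a|^2\geq0$ near $a$. So for small $r$ we have $|g|^2\leq\rho<1$ on $D_{2r}(a)$, and (B) applies to $g$. Since $dz$ and $dg$ are linearly independent, (A) and (B) bound $\mu$ locally from below by a positive multiple of the Euclidean metric. Upper semicontinuity gives a similar bound from above. Hence $\mu$ defines a distance which induces the Euclidean topology.

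Every Cauchy sequence has a subsequence of the form $\gamma(0),\gamma(1),\gamma(2),\dots$, where $\gamma(x)=(z(x),t(x))$, $0\leq x<\infty$, is a curve in $D$ of finite $\mu$-length. It suffices to show that $\gamma$ has a limit in $D$. By (A), $z(x)$ tends to a point $a\in S$. Take $\ell$, $g$ and $r$ as above for this $a$. For large $x$ the curve stays in $D_r(a)$. By (B), the image of this part of the curve under $g$ has finite Poincar\'e length, so $g(\gamma(x))$ tends to a point $b\in\Delta$. Thus $\gamma(x)\to(a,be^{-\ell(a)})$. This point lies in $D$, because the value of $\rho$ there is $|b|^2<1$.
\end{proof}

Let us check (A) and (B) for $\beta$. Lemma \ref{lower} with $r=\delta(a)$ and $g=(z-a)/\delta(a)$ gives
\[
\beta\geq2^{-8}\,|dz|/\delta(z).
\]
The metric $|dz|/\delta(z)$ is complete on $S$, since $z$, $\log|z|$ and $\log|z-1|$ are $1$-Lipschitz with respect to it, so that bounded sets are relatively compact. This is (A). Next let $0<2r\leq\delta(a)$ and $a'\in\Delta_r(a)$. Then $r\leq\delta(a')\leq1$ and $D_r(a')\subset D_{2r}(a)$, so Lemma \ref{lower} at $a'$ gives (B) with $c=2^{-8}r^3$. This proves (1).

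\section{Kobayashi hyperbolicity and completeness}\label{sec:kobayashi}

The Kobayashi pseudodistance of $D$ is obtained by integrating the pseudometric
\[
\kappa(p;X):=\inf\big\{1/R>0:\ \exists\,\varphi\in\mathcal O(\Delta,D),\ \varphi(0)=p,\ \varphi'(0)=RX\big\},
\]
see \cite{Roy}. Let $\sigma(z)|dz|$ be the Poincar\'e metric of $S$, that is, the complete metric induced from $|d\lambda|/(1-|\lambda|^2)$ by the universal covering $\Delta\to S$. Consider a map $\varphi=(\varphi_1,\varphi_2)$ as in the definition of $\kappa$. By the Schwarz--Pick lemma, $\varphi_1:\Delta\to S$ does not increase the Poincar\'e metric. Hence $R\,\sigma(\varphi_1(0))|X_1|\leq1$, which gives (A).

For (B), let $\eta>0$ be the Poincar\'e distance in $S$ between $\Delta_r(a)$ and $S\setminus\Delta_{2r}(a)$, and put $c:=\tanh\eta$. If $p\in D_r(a)$, the same property of $\varphi_1$ shows that $\varphi(\Delta_c(0))\subset D_{2r}(a)$. The Schwarz--Pick lemma for $\lambda\mapsto g(\varphi(c\lambda))$ then gives $cR\,|dg_p(X)|\leq1-|g(p)|^2$, and (B) follows. By Lemma \ref{criterion}, this proves (2).

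\section{The Liouville property for holomorphic functions}\label{sec:liouville}

\begin{theorem}\label{liouville}
Every bounded holomorphic function on $D$ is constant.
\end{theorem}

\begin{proof}
Let $f=\sum_{k\geq0}h_k(z)t^k$ be holomorphic on $D$ with $|f|\leq1$. Cauchy's inequalities on the fibers give
\[
|h_k|\leq e^{ku/2}\quad\text{on }S.
\]
In particular $h_0$ is bounded, so it extends to $\C$ and is constant.

Fix $k\geq1$ and let $|z|$ be large. By Lemma \ref{weight}(ii), $|h_k|\leq e^{2k(|z|+2)^2}$ on $\Delta_2(z)$. So $|h_k'|$ obeys the same bound on $\Delta_1(z)$. By \eqref{net} there is $j$ with $|z-a_j|\leq e^{-|z|^3}$, and by Lemma \ref{weight}(iii) we have $|h_k(a_j)|\leq e^{-|a_j|/2}$. Integrating $h_k'$ along the segment from $a_j$ to $z$, we get
\[
|h_k(z)|\leq e^{-(|z|-1)/2}+e^{2k(|z|+2)^2-|z|^3}.
\]
Thus $h_k$ decays at infinity faster than every power of $|z|$. All its Laurent coefficients on $\{|z|>1\}$ therefore vanish, and $h_k\equiv0$ on $S$. Hence $f=h_0$ is constant.
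\end{proof}

This is the first half of (3). The following immediate consequence gives (4) and finishes the proof of the Main Theorem.

\begin{corollary}
The Carath\'eodory pseudodistance of $\A$ vanishes identically, and no bounded domain is biholomorphic to $\A$.
\end{corollary}

\end{document}
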